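# The approximability of non-monotone weakly submodular maximization is Θ(γ²)

Claude

*Autonomous unpublished manuscript*

## Abstract

Santiago and Yoshida showed that Random Greedy is asymptotically a $\gamma e^{-1/\gamma}$-approximation for maximizing a non-negative, non-monotone, $\gamma$-weakly submodular function under a cardinality constraint. They asked whether this ratio is tight. We show that the optimal ratio is $\Theta(\gamma^2)$, and we determine it up to a factor $2+o(1)$ as $\gamma\to0$. Random Greedy achieves $\gamma^{2/(1-\gamma^2)}=(1-o(1))\gamma^2$ for every cardinality bound, while beating $(2+o(1))\gamma^2$ requires exponentially many value queries. We also prove a rank-independent ratio of at least $\gamma^3/8$ under any matroid constraint, which addresses a second question of Santiago and Yoshida.

## 1. Introduction

For a set function $g$ on a ground set $E$ of size $n$, write
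$$g_S(B)=g(S\cup B)-g(S),\qquad \Sigma_g(S,B)=\sum_{u\in B}g_S(u).$$
Let $0<\gamma\le 1$. Following Santiago and Yoshida [SY], a function $f:2^E\to\mathbb R_{\ge0}$ is **$\gamma$-weakly submodular** if, for all disjoint $S,B\subseteq E$,
$$\Sigma_f(S,B)\ \ge\ \min\{\gamma f_S(B),\ f_S(B)/\gamma\}.\tag{1}$$
For monotone $f$, this is the submodularity-ratio condition of Das and Kempe [DK]. We study the problem $\mathrm{OPT}=\max\{f(S):|S|\le k\}$, where $f$ is given by a value oracle.

### Previous results

The main theorem of [SY] says that the Random Greedy algorithm of Buchbinder, Feldman, Naor and Schwartz [BFNS] has ratio $\gamma(1-1/(\gamma k))^{k-1}$. This tends to $\gamma e^{-1/\gamma}$ as $k\to\infty$. To my knowledge, it is still the best guarantee for the class (1) for every $\gamma<1$. The local-ratio results of [SY] give stronger bounds only under additional hypotheses.

The known hardness results are inherited from subclasses. For monotone functions, the optimal ratio is $1-e^{-\gamma}$, by [DK] and Harshaw, Feldman, Ward and Karbasi [HFWK]. Submodular functions give constant upper bounds, such as $0.478$ [Qi]. For small $\gamma$, the optimal ratio was therefore known only to lie between $\gamma e^{-1/\gamma}$ and about $\gamma$.

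Recent work treats neighbouring problems:

- For submodular functions ($\gamma=1$), Aggarwal and Du [AD] obtain $0.4633$.
- For *monotone* weakly submodular functions under a matroid constraint, Chen, Feldman and Karbasi [CFK] obtain $(1+1/\gamma)^{-2}$. Fu et al. [FQTWZ] improve this ratio.
- Jadav, Singh and Aggarwal [JSA] beat $\gamma e^{-\gamma}$ for continuous weakly DR-submodular functions. Their hypothesis does not cover (1); see Section 7.

### New results

**Theorem 1.** For every $\gamma\in(0,1)$ and every $k\ge1$, Random Greedy returns a set of expected value at least $\rho(\gamma)\,\mathrm{OPT}$, where
$$\rho(\gamma)=\gamma^{2/(1-\gamma^2)}.$$
We have $\rho(\gamma)\ge\max\{\gamma^2/e,\ e^{-1/\gamma}\}$, and $\rho(\gamma)=(1-o(1))\gamma^2$ as $\gamma\to0$.

This strictly improves $\gamma e^{-1/\gamma}$ for every $\gamma<1$. Our main result shows that the quadratic dependence is optimal.

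**Theorem 2.** For every $\gamma\in(0,1/20]$ there is $c_\gamma>0$ such that the following holds for all large $n$. For every randomized algorithm making at most $e^{c_\gamma n}$ value queries, there are a bound $k$ and a non-negative $\gamma$-weakly submodular function $f$ on $n$ elements, with $f(\emptyset)=0$, on which the algorithm's expected value is less than
$$\frac{2\gamma^2}{1-6\gamma\ln(1/\gamma)}\cdot\mathrm{OPT}.$$
Queries to infeasible sets are allowed.

Moreover, the worst-case ratio of Random Greedy itself is at most $(1+O(\gamma\ln(1/\gamma)))\gamma^2$.

Thus dropping monotonicity changes the optimal ratio from $\Theta(\gamma)$ to $\Theta(\gamma^2)$. For submodular functions, dropping it costs only a constant factor.

| $\gamma$ | $\gamma e^{-1/\gamma}$ [SY] | Theorem 1 |
|---|---|---|
| 0.9 | 0.296 | 0.329 |
| 0.5 | 0.067 | 0.157 |
| 0.1 | $4.5\cdot10^{-6}$ | $9.5\cdot10^{-3}$ |
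| 0.01 | $3.7\cdot10^{-46}$ | $9.9\cdot10^{-5}$ |

At $\gamma=0.01$, Theorem 2 lowers the upper bound from about $10^{-2}$ to $2.8\cdot10^{-4}$.

Santiago and Yoshida also asked about matroid constraints. I know of no earlier rank-independent guarantee for the class (1) with $\gamma<1$.

**Theorem 3.** For every $\gamma\in(0,1]$, every non-negative $\gamma$-weakly submodular function and every matroid constraint, Residual Random Greedy has expected approximation ratio at least
$$\frac{\gamma^3}{(1+\gamma)(1+\sqrt\gamma)^2}\ \ge\ \frac{\gamma^3}{8}.$$

## 2. Random Greedy: proof of Theorem 1

Write $z_+=\max\{z,0\}$. For arbitrary sets $T$ and $B$,
$$\sum_{u\in B}f_T(u)\ge-\frac{f(T)}{\gamma},\qquad\qquad \sum_{u\in B}f_T(u)_+\ge\gamma f_T(B).\tag{2}$$
Both inequalities follow from (1) applied to $T$ and $B\setminus T$. The first also uses $f_T(B)\ge-f(T)$.

Random Greedy first adds $2k$ dummy elements that never affect $f$. This preserves (1). It starts from $S_0=\emptyset$ and performs $k$ steps. Given $S_i$, it finds a set $M_i$ of $k$ unselected elements with the largest marginals $f_{S_i}(u)$, breaking ties by a fixed rule. It then adds a uniformly random element of $M_i$. The algorithm uses $O(nk)$ queries and does not need to know $\gamma$.

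Let $O$ be optimal, and scale so that $f(O)=1$. (The case $\mathrm{OPT}=0$ is trivial.) Put
$$v_i=\mathbb E f(S_i),\qquad a=\gamma/k,\qquad d=\min\{1,1/(\gamma k)\},\qquad H_i=(1-d)^i.$$

We begin with the two one-step estimates of [SY]. Apply the first inequality of (2) to $T=S_i\cup O$ and $B=M_i$. Together with non-negativity, it gives
$$\mathbb E f(S_{i+1}\cup O)\ge(1-d)\,\mathbb E f(S_i\cup O).$$
Hence $\mathbb E f(S_i\cup O)\ge H_i$.

The elements of $O$ with positive marginal can be padded with unused dummies to a set of size $k$. Therefore
$$\sum_{u\in M_i}f_{S_i}(u)\ge\sum_{u\in O}f_{S_i}(u)_+\ge\gamma f_{S_i}(O)_+.$$
Taking expectations gives
$$v_{i+1}\ge v_i+a\,(H_i-v_i)_+.\tag{3}$$

The improvement comes from tracking $v_i$ as a function of $H_i$. Put $\kappa=\gamma^2$, so that $\rho=\kappa^{1/(1-\kappa)}$ and $a\ge\kappa d$. Define
$$\Psi(H)=\begin{cases}\rho,&0\le H\le\rho,\\[2pt] \dfrac{\kappa\,(H^\kappa-H)}{1-\kappa},&\rho\le H\le1.\end{cases}$$
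Since $\rho^\kappa=\rho/\kappa$, the second expression has value $\rho$ and derivative $0$ at $H=\rho$. So $\Psi$ is continuously differentiable, concave and nonincreasing. Direct differentiation gives
$$-H\Psi'(H)=\kappa\,(H-\Psi(H))_+.$$

We claim that $v_i\ge\Psi(H_i)$ for all $i$. This holds for $i=0$ because $\Psi(1)=0$. For the induction step,
$$\Psi(H_{i+1})\le\Psi(H_i)-dH_i\Psi'(H_i)\le\Psi(H_i)+a\,(H_i-\Psi(H_i))_+\le v_{i+1}.$$
The first inequality is concavity, and the second uses $\kappa d\le a$. The third uses the induction hypothesis and (3), whose right side is nondecreasing in $v_i$ because $a\le1$.

Now $H_k\le e^{-1/\gamma}$. The inequality $e^{-1/\gamma}\le\rho$ is equivalent to $2\ln(1/\gamma)\le1/\gamma-\gamma$, which is $z\le\sinh z$ at $z=\ln(1/\gamma)$. Hence $v_k\ge\Psi(H_k)=\rho$.

Finally, $\rho/\gamma^2=\exp\big(-\kappa\ln(1/\kappa)/(1-\kappa)\big)$. This is at least $1/e$ because $\ln(1/\kappa)\le1/\kappa-1$, and it tends to $1$ as $\gamma\to0$. ∎

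## 3. A gluing lemma

Condition (1) has no slack when positive and negative marginals cancel. For every $\gamma$, the equality $\Sigma_f(S,B)=0$ forces $f_S(B)\le0$. This makes non-monotone examples delicate to construct. The following lemma lets us treat the two signs separately.

**Lemma 4.** Let $P$ be a nondecreasing set function, let $C$ be a nonincreasing set function, and put $f=\min\{P,C\}$. Suppose that for all disjoint $S,B$:

- (a) $\Sigma_C(S,B)\ge C_S(B)/\gamma$;
- (b) if $P(S)<C(S)$, then $\Sigma_P(S,B)\ge\gamma f_S(B)$.

Then $f$ satisfies (1).

*Proof.* If $C(S)\le P(S)$, then $f=C$ on all supersets of $S$, and (a) applies.

Otherwise let $g=C(S)-P(S)>0$, $c_u=-C_S(u)$ and $c_B=-C_S(B)$. For $u\in B$ we have $0\le c_u\le c_B$, and
$$f_S(u)=\min\{P_S(u),\,g-c_u\},\qquad f_S(B)=\min\{P_S(B),\,g-c_B\}.$$

Suppose $c_B\le g$. Then $f_S(B)$ and all the $f_S(u)$ are non-negative. If $f_S(u)=g-c_u$ for some $u\in B$, then
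$$\Sigma_f(S,B)\ge g-c_u\ge f_S(B)\ge\gamma f_S(B).$$
If there is no such $u$, then $\Sigma_f(S,B)=\Sigma_P(S,B)$, and (b) applies.

Suppose $c_B>g$. Then $f_S(B)=g-c_B<0$. Both $P_S(u)$ and $g-c_u$ are at least $(c_u/c_B)(g-c_B)$. By (a), $\sum_{u\in B}c_u\le c_B/\gamma$. Summing over $u$ gives $\Sigma_f(S,B)\ge(g-c_B)/\gamma=f_S(B)/\gamma$. ∎

Condition (b) involves only the capped gain $f_S(B)$. The function $P$ itself need not be $\gamma$-weakly submodular.

## 4. The hard instances

### 4.1 Idea

The optimal value will be witnessed by a set $A\cup K$. A small harmful set $D$ is mixed with $A$ in a class $X$. The set $K$ is hidden in a much larger class $Y$.

An algorithm that selects a fraction $s$ of $X$ also selects about a fraction $s$ of $D$. This caps the value of completing its solution to one containing $A\cup K$ at about $e^{-s/\gamma}$. We can therefore let $X$ offer value at a rate of only about $\gamma e^{-s/\gamma}$, which integrates to $\gamma^2$. Spending the budget on $Y$ earns another $\gamma^2$.

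A bonus term is worth $1$ at $A\cup K$, but it vanishes on the sets where the algorithm could otherwise detect it. Flattening a function near balanced sets to hide a random partition is an idea from [FMV, V].

### 4.2 Definition

Fix $0<\gamma\le1/20$ and put
$$\lambda=\frac1\gamma-2,\qquad q=\Big\lceil\frac1\gamma\Big\rceil,\qquad \sigma=\frac{4\ln(1/\gamma)}{\lambda},$$
$$\beta=\frac1{\lambda^2(1-\sigma)},\qquad \delta=\frac{\gamma^3}4,\qquad \varepsilon=\gamma^5.$$
Then $\sigma<2/3$, $\beta\ge\gamma^2$, $4\lambda\delta\le\gamma^2$ and $q+1\le(1+2\gamma)/\gamma$. Consequently,
$$(q+1)e^{-\lambda(\sigma-2\delta)}\le(1+2\gamma)\gamma^3e^{\gamma^2/2}\le2\gamma^3,\qquad \frac{\beta\gamma}{q+1}\ge2\varepsilon.\tag{4}$$

Let $m\ge1/\delta$ be an integer. The ground set is a disjoint union $X\sqcup Y$, with $X=A\sqcup D$ and $K\subseteq Y$. The sizes are
$$|D|=m,\qquad |A|=qm,\qquad |K|=q^3m,\qquad |Y|=\Big\lceil\frac{2(q+1)}{\beta\varepsilon\delta}\Big\rceil\,|K|.$$
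The cardinality bound is $k=|A|+|K|\le(1+\gamma)|K|$.

For a set $S$, define
$$x=\frac{|S\cap A|}{|A|},\qquad y=\frac{|S\cap D|}{|D|},\qquad w=\frac{|S\cap K|}{|K|},$$
$$s=\frac{|S\cap X|}{|X|}=\frac{qx+y}{q+1},\qquad t=\frac{|S\cap Y|}{|K|}.$$
The function has three components.

**The visible part** is
$$L(S)=\beta\,(1-e^{-\lambda s}+\gamma s+t).$$

**The bonus** is $h(S)=\gamma\omega/b$, where
$$\theta=\varepsilon\min\{\delta,\ (y-x+2\delta)_+\},\qquad \omega=(w-\theta)_+,\qquad b=1-(1-\gamma)x\in[\gamma,1].$$

**The cap.** Let $z$ be the point of $[-\delta,\delta]$ nearest to $y-x$. Put
$$\tilde x=x+\frac z{q+1},\qquad \tilde y=y-\frac{qz}{q+1},\qquad C(S)=q\,e^{-\lambda\tilde x}+e^{-\lambda\tilde y}.$$
Both $\tilde x$ and $\tilde y$ lie between $x$ and $y$. Also $|\tilde x-x|\le\delta$ and $|\tilde y-y|\le\delta$. If $|x-y|\le\delta$, then $\tilde x=\tilde y=s$.

Finally, set
$$P=L+h,\qquad f=\min\{P,C\}.$$
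Clearly $f\ge0$ and $f(\emptyset)=0$.

We will use the following consequence of (4):
$$\min\{x,y\}\ge\sigma-2\delta\quad\Longrightarrow\quad C\le2\gamma^3<\gamma^2(1-2\gamma^3)\le L.\tag{5}$$

### 4.3 Weak submodularity

Fix disjoint sets $S,B$. Unprimed quantities refer to $S$ and primed quantities to $S\cup B$. Write $\Delta x=x'-x$, and similarly for the other coordinates. Abbreviate $\Sigma_g(S,B)$ to $\Sigma_g$.

**Lemma 5.** The function $C$ is nonincreasing, and $\Sigma_C\ge C_S(B)/\gamma$.

*Proof.* View $C$ as a continuous function of $(x,y)\in[0,1]^2$. Outside the band $|x-y|\le\delta$, the quantity $z$ is locally constant. Inside the band, $C=(q+1)e^{-\lambda s}$. In both cases,
$$\partial_xC=-\lambda q\,e^{-\lambda\tilde x},\qquad \partial_yC=-\lambda e^{-\lambda\tilde y}.$$
These derivatives are negative. They are within a factor $e^{\pm\lambda\delta}$ of the corresponding derivatives of $qe^{-\lambda x}+e^{-\lambda y}$. Integrating gives
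$$-\Sigma_C\le e^{\lambda\delta}\big(qe^{-\lambda x}\lambda\Delta x+e^{-\lambda y}\lambda\Delta y\big),$$
$$-C_S(B)\ge e^{-\lambda\delta}\big(qe^{-\lambda x}(1-e^{-\lambda\Delta x})+e^{-\lambda y}(1-e^{-\lambda\Delta y})\big).$$
For $0\le\alpha\le\lambda$ we have $\alpha\le(1+\alpha)(1-e^{-\alpha})\le(1+\lambda)(1-e^{-\alpha})$. Therefore
$$-\Sigma_C\le e^{2\lambda\delta}(1+\lambda)\,(-C_S(B)).$$
The lemma follows because $e^{2\lambda\delta}(1+\lambda)\le e^{\gamma}(1-\gamma)/\gamma\le1/\gamma$. ∎

**Lemma 6.** The function $P$ is nondecreasing. If $P(S)<C(S)$, then $\Sigma_P\ge\gamma f_S(B)$.

*Proof.* We first record estimates for $L$ and $h$.

The function $L$ is a concave increasing function of $s$ plus an increasing linear function of $t$. One element changes $s$ by at most $1/|X|\le\delta$. Hence
$$\Sigma_L\ge L_S(B),\qquad \Sigma_L\ge\beta\big(\lambda e^{-\lambda(s+\delta)}+\gamma\big)\Delta s+\beta\Delta t.\tag{6}$$
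Since $\Delta s\ge(\Delta x+\Delta y)/(q+1)$, inequality (4) gives
$$\Sigma_L\ge2\varepsilon(\Delta x+\Delta y).\tag{7}$$

The threshold $\theta$ is nonincreasing in $x$, nondecreasing in $y$, and $\varepsilon$-Lipschitz in each. So adding an element outside $D$ never decreases $h$. Adding an element of $D$ decreases $h$ by at most $\varepsilon/m$, since $\gamma/b\le1$. By (7), that element increases $L$ by at least $2\varepsilon/m$. Thus $P$ is nondecreasing.

Also $\omega'\le\omega+\Delta w+\varepsilon\Delta x$, so
$$h'\le\hat h+\varepsilon\Delta x,\qquad\text{where }\ \hat h=\frac{\gamma(\omega+\Delta w)}{b'}\ge h.\tag{8}$$

Now assume $P(S)<C(S)$. Then $f(S)=P(S)\ge0$, and so
$$f_S(B)\le\min\{P_S(B),\,C'\}.\tag{9}$$

**Case 1: $w\ge\theta$.** The marginals of $h$ at $S$ are as follows.

- An element of $K$ has marginal $\gamma/(b|K|)$.
- An element of $A$ has marginal at least $\gamma\omega(1-\gamma)/(b^2|A|)$. Indeed, it does not decrease $\omega$, and $1/b$ is convex in $x$.
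- An element of $D$ has marginal at least $-\varepsilon/|D|$.
- An element of $Y\setminus K$ has marginal $0$.

Using $b-b'=(1-\gamma)\Delta x$, we get
$$\Sigma_h\ge\frac{\gamma\Delta w}{b}+\frac{\gamma\omega(b-b')}{b^2}-\varepsilon\Delta y=\frac{b'}b(\hat h-h)-\varepsilon\Delta y.$$
Since $b'/b\ge\gamma$, inequalities (8) and (7) give
$$\Sigma_h\ge\gamma h_S(B)-\varepsilon(\Delta x+\Delta y)\ge\gamma h_S(B)-\tfrac12\Sigma_L.$$
Therefore
$$\Sigma_P\ge\tfrac12\Sigma_L+\gamma h_S(B)\ge\gamma P_S(B)\ge\gamma f_S(B).$$

**Case 2: $w<\theta$.** Here $\omega=h=0$. All marginals of $h$ at $S$ are then non-negative, so $\Sigma_P\ge\Sigma_L$. By (6)–(9),
$$f_S(B)\le2\Sigma_L+\mu,\qquad\text{where }\ \mu=\min\{\gamma\Delta w/b',\ C'\}.$$
Since $2+\lambda=1/\gamma$, it suffices to show that $\mu\le\lambda\Sigma_L$.

Because $\theta>0$, we have $x<y+2\delta$, and hence $s\le y+2\delta$. We also have $x\le\sigma$. Otherwise $\min\{x,y\}>\sigma-2\delta$, and (5) would contradict $P(S)<C(S)$. In particular, $b\ge1-\sigma$.

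Multiply the second inequality of (6) by $(1-\sigma)\lambda$. Use $(1-\sigma)\lambda\beta=1/\lambda\ge\gamma$, $\Delta s\ge\Delta x/(1+\gamma)$ and $\Delta t\ge\Delta w$. This gives
$$(1-\sigma)\lambda\Sigma_L\ \ge\ \gamma\Delta w+\frac{e^{-\lambda(y+3\delta)}+\gamma^2}{1+\gamma}\,\Delta x.\tag{10}$$

If $x'\le\sigma$, then $b'\ge1-\sigma$. So $(1-\sigma)\mu\le\gamma\Delta w$, and (10) gives $\mu\le\lambda\Sigma_L$.

If $x'>\sigma$, then (4) and $4\lambda\delta\le\gamma^2$ give
$$C'\le qe^{-\lambda(\sigma-\delta)}+e^{-\lambda(y-\delta)}\le e^{\gamma^2}\big(\gamma^2+e^{-\lambda(y+3\delta)}\big).$$
A minimum is at most any convex combination of its two arguments. Hence
$$\mu\le\frac{b'}b\cdot\frac{\gamma\Delta w}{b'}+\Big(1-\frac{b'}b\Big)C'=\frac{\gamma\Delta w+(1-\gamma)C'\Delta x}{b}.$$
We have $b\ge1-\sigma$ and $(1-\gamma)e^{\gamma^2}\le1/(1+\gamma)$. So $(1-\sigma)\mu$ is at most the right side of (10), and again $\mu\le\lambda\Sigma_L$. ∎

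By Lemmas 4, 5 and 6, the function $f$ is $\gamma$-weakly submodular.

## 5. Proof of Theorem 2

Fix $X$ and $Y$. Choose $D\subseteq X$ and $K\subseteq Y$ uniformly at random with the prescribed sizes.

### The optimum

At the feasible set $A\cup K$ we have $x=w=1$ and $y=0$. So $\theta=0$, $h=1$ and $C\ge e^{-\lambda\delta}$. Hence
$$\mathrm{OPT}\ge e^{-\gamma^2/4}.\tag{11}$$
By symmetry, $\mathrm{OPT}$ does not depend on the choice of $(D,K)$.

### What the oracle reveals

Define
$$C_0(S)=(q+1)e^{-\lambda s},\qquad f_0=\min\{L,C_0\}.$$
The function $f_0$ does not depend on $(D,K)$. We claim that, for every fixed set $S$,
$$\Pr[f(S)\ne f_0(S)]\le3e^{-m\varepsilon^2\delta^2/2}.\tag{12}$$

Suppose $|x-y|\le\delta$. Then $C=C_0$ and $\theta=\varepsilon\delta$. In this situation, $f(S)=f_0(S)$ in each of the following cases:

- $w\le\varepsilon\delta$, because then $h=0$;
- $t\ge(q+1)/\beta$, because then $P\ge L\ge q+1\ge C_0$.

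We apply Hoeffding's inequality for sampling without replacement [H]. It says that the mean of a sample of size $N$ from a $\{0,1\}$-valued population exceeds its expectation by $\eta$ with probability at most $e^{-2N\eta^2}$. The same bound holds for the lower tail.

We have $\mathbb Ey=s$ and $|x-y|=\frac{q+1}q|s-y|\le2|s-y|$. Thus
$$\Pr[|x-y|>\delta]\le2e^{-m\delta^2/2}.$$
If $t<(q+1)/\beta$, then $\mathbb Ew=t|K|/|Y|\le\varepsilon\delta/2$, so
$$\Pr[w>\varepsilon\delta]\le e^{-|K|\varepsilon^2\delta^2/2}.$$
This proves (12).

### Arbitrary algorithms

Consider an algorithm that makes at most $Q$ queries. We may assume that it obeys this bound and returns a feasible set on every oracle.

Run it on $f_0$, and let $Z$ be its output. Its queries and $Z$ are independent of $(D,K)$. If $f$ and $f_0$ agree on all these sets, then the run on $f$ with the same random bits is identical. By (11) and (12),
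$$\frac{\mathbb E[\text{value obtained on }f]}{\mathrm{OPT}}\le e^{\gamma^2/4}\,\mathbb Ef_0(Z)+3(Q+1)e^{-m\varepsilon^2\delta^2/2}.\tag{13}$$

Every feasible set has $t\le1+\gamma$. Hence $f_0(Z)\le L(Z)\le2\beta(1+\gamma)$. The first term on the right of (13) is therefore at most $2\gamma^2/W$, where
$$\begin{aligned}W&=\frac{(1-2\gamma)\big(1-2\gamma-4\gamma\ln(1/\gamma)\big)e^{-\gamma^2/4}}{1+\gamma}\\ &\ge1-5\gamma-\gamma^2/4-4\gamma\ln(1/\gamma)\\ &>1-6\gamma\ln(1/\gamma)\ >\ 0.\end{aligned}$$

The size of the ground set is $m$ times a constant depending only on $\gamma$. Other large values of $n$ are handled by adding elements that do not affect $f$. If $c_\gamma$ is small enough and $Q\le e^{c_\gamma n}$, the second term of (13) tends to $0$. Averaging over $(D,K)$ proves the first assertion of Theorem 2.

### Random Greedy

Run Random Greedy on $f_0$. Let $\xi=O_\gamma(1/m)$ bound the change in $C_0-L$ caused by one element. Let $J$ be the first index $i$ with $C_0(S_i)-L(S_i)\le\xi$, and put $J=k$ if there is none. Since $C_0$ is nonincreasing, in either case
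$$f_0(S_k)\le L(S_J)+\xi\le\beta(1+\gamma)(1+J/k)+\xi.\tag{14}$$

Let $i<J$. The computation in (5) shows that $s(S_i)<\sigma$. The marginals of $f_0$ at $S_i$ are those of $L$. Each unselected element of $X$ has marginal at least $\beta\gamma/|X|$. This exceeds the marginal $\beta/|K|$ of an element of $Y$, because $\gamma q^3\ge q^2>q+1$.

As $|X|\le k$, it follows that $X\setminus S_i\subseteq M_i$. So $s$ increases in conditional expectation by at least $(1-\sigma)/k$ in this step. Summing over the steps before $J$ gives
$$(1-\sigma)\,\mathbb E[J]/k\le\mathbb E\,s(S_J)\le\sigma+1/|X|.$$

Random Greedy makes polynomially many queries. Combining (13) and (14) and letting $m\to\infty$, its worst-case ratio is at most
$$\frac{e^{\gamma^2/4}\,\beta(1+\gamma)}{1-\sigma}=\big(1+O(\gamma\ln(1/\gamma))\big)\gamma^2.$$
This completes the proof of Theorem 2. ∎

## 6. Matroids: proof of Theorem 3

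Let the matroid have rank $k\ge1$. Add $2k$ dummy elements. Call a set independent if it has at most $k$ elements and its non-dummy part is independent. This defines a matroid $\mathcal M$ of rank $k$. Pad an optimal solution with dummies to a base $O$, and scale so that $f(O)=1$.

Residual Random Greedy [BFNS] starts from $S_0=\emptyset$ and performs $k$ steps. Given $S_i$, it finds a maximum-weight base $M_i$ of the contraction $\mathcal M/S_i$, with weights $f_{S_i}(u)$. It then adds a uniformly random element $u_{i+1}\in M_i$. Put $v_i=\mathbb Ef(S_i)$.

### The coupling

We use the exchange coupling of [BFNS, CFK]. Brualdi's theorem [B] states that for any two bases $M,O'$ of a matroid there is a bijection $g:M\to O'$, fixing $M\cap O'$, such that $O'-g(u)+u$ is a base for every $u\in M$.

Let $O_0=O$. Given a base $O_i$ of $\mathcal M/S_i$, take such a bijection $g_i:M_i\to O_i$. Put
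$$o_{i+1}=g_i(u_{i+1}),\qquad O_{i+1}=O_i-o_{i+1}.$$
Then $O_{i+1}$ is a base of $\mathcal M/S_{i+1}$. Choose all bases and bijections by fixed rules. Then $(o_1,\dots,o_k)$ is a uniformly random ordering of $O$, and $(o_1,\dots,o_i)$ determines the first $i$ steps.

The analysis of [CFK] uses monotonicity to bound $f(S_i\cup O_i)$ from below. Instead, we compare against a smaller subset of $O$, so that the algorithm's choices remain random after conditioning on it.

Fix an integer $1\le r\le k$ and put $p=k-r$. Define
$$R=\{o_{p+1},\dots,o_k\},\qquad G_i=\mathbb Ef(S_i\cup R).$$

### The value of $R$

Let $V_j$ be the expected value of a uniformly random $j$-subset of $O$. Every subset $T$ of $O$ is feasible, so $f(T)\le1$. Applying (1) to $T$ and $O\setminus T$ therefore gives
$$V_{j+1}\ge V_j+\frac{\gamma(1-V_j)}{k-j}.$$
The right side is nondecreasing in $V_j$, and induction gives $V_j\ge\gamma j/k$. Hence $G_0\ge\gamma r/k$.

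### The loss

Let $i<p$, and condition on $R$ and $o_1,\dots,o_i$. Then $u_{i+1}$ is uniform on the set $g_i^{-1}(O_i\setminus R)$, which has $p-i$ elements. By (2),
$$(p-i)G_{i+1}\ge(p-i-1/\gamma)\,G_i.$$
Equivalently,
$$(1+1/\gamma)G_i\ge(p+1-i)G_i-(p-i)G_{i+1}.$$
Sum over $i<p$ and add the inequality $(1+1/\gamma)G_p\ge G_p$. The right side telescopes to $(p+1)G_0$. Thus
$$\sum_{i=0}^{p}G_i\ \ge\ \frac{\gamma^2}{1+\gamma}\cdot\frac{(p+1)\,r}{k}.\tag{15}$$

### The gain

The elements of $O_i$ with positive marginal can be padded with unused dummies to a base of $\mathcal M/S_i$. Hence
$$v_{i+1}-v_i\ge\frac1{k-i}\,\mathbb E\sum_{u\in O_i}f_{S_i}(u)_+\ \ge\ 0.$$
For $i\le p$, conditioned on $o_1,\dots,o_i$, the set $R$ is a uniformly random $r$-subset of $O_i$. Using (2) and $v_i\le v_k$, we obtain
$$v_{i+1}-v_i\ge\frac1r\,\mathbb E\sum_{u\in R}f_{S_i}(u)_+\ge\frac\gamma r\,(G_i-v_k).$$
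Sum over $0\le i\le p$, apply (15), and rearrange:
$$v_k\ge\frac{\gamma^3}{1+\gamma}\Big(\frac k{p+1}+\frac{\gamma k}r\Big)^{-1}.$$

Choose $r=\lceil k\sqrt\gamma/(1+\sqrt\gamma)\rceil$. Then $k/(p+1)\le1+\sqrt\gamma$ and $\gamma k/r\le\sqrt\gamma(1+\sqrt\gamma)$. Their sum is at most $(1+\sqrt\gamma)^2$, which proves Theorem 3. ∎

## 7. Pseudo-submodular functions and remaining gaps

The main theorem of [SY] also gives the ratio $\gamma e^{-\gamma}$ for *$\gamma$-pseudo submodular* functions. These satisfy $\Sigma_f(S,B)\ge\gamma f_S(B)$ for all disjoint $S,B$.

This case reduces to known results. Taking $B=\{u\}$ gives $(1-\gamma)f_S(u)\ge0$. For $\gamma<1$, the class is therefore exactly the class of monotone $\gamma$-weakly submodular functions. Greedy achieves $1-e^{-\gamma}>\gamma e^{-\gamma}$ on this class [DK], and no polynomial-time value-oracle algorithm achieves a larger constant [HFWK].

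The same observation applies to the weak DR condition of [JSA], namely $\nabla F(\mathbf x)\ge\gamma\nabla F(\mathbf y)$ for all $\mathbf x\le\mathbf y$. For $\gamma<1$, taking $\mathbf x=\mathbf y$ forces $\nabla F\ge0$. Their guarantee of order $\gamma$ is thus consistent with Theorem 2.

Three gaps remain.

1. Under a cardinality constraint, the leading constant as $\gamma\to0$ lies between $1$ and $2$. By Theorem 2, exceeding $1$ would require an algorithm other than Random Greedy.
2. For general matroids, the optimal ratio lies between $\Omega(\gamma^3)$ and $O(\gamma^2)$.
3. As $\gamma\to1$, the ratio $\rho(\gamma)$ tends to $1/e$. We do not improve the known bounds for submodular functions, or the known hardness bounds for $\gamma$ near $1$.
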